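\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{Exact Fragmentation of Weakly Interacting Bosons\\ Tunneling to Open Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve analytically the escape of $N$ weakly repulsive bosons from a well through a high point barrier. Starting from the continuum Schr\"odinger equation, we prove that throughout the decay the wavefunction is close in norm to an explicit cascade state, whatever the ratio $g$ of the pair interaction energy to the decay rate. The one-body density matrix follows in closed form for all $N$ and has infinite rank. The effective number of fragments $K$ is of order $1+\sqrt N\min(g,N)$, and the condensate fraction is of order $K^{-2/3}$. When the momentum peaks are resolved, $K=2N^2\binom{2N}{N}/4^N$, which grows as $N^{3/2}$ although there are only $N$ peaks. The cloud remains fully condensed if and only if $g\sqrt N\to0$.
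\end{abstract}

\maketitle

A particle leaking from a well into open space is the standard example of quantum decay \cite{winter}. With ultracold atoms the process can be observed for a controlled number of interacting particles \cite{zurn}. For bosons that start in a common orbital, this raises a question with no one-particle counterpart: how many orbitals do they occupy once they have left?

Lode, Streltsov, Alon, and Cederbaum \cite{lode10} found numerically that even weak repulsion fragments the escaping cloud. They modeled two bosons by a two-fold fragmented state of two plane waves, and observed that four bosons lose more coherence than two at equal $\lambda=\lambda_0(N-1)$, where $\lambda_0$ is the interaction strength. Later simulations with up to $101$ bosons traced the momentum peaks to successive chemical potentials \cite{lode12,lode14} and suggested a final state of $N$ fragments \cite{lode12}. Decay rates and channels were studied in Refs.~\cite{kim,dob}, and impenetrable bosons were treated analytically in Ref.~\cite{campo}. Related ideas exist in quantum optics, within the Markov approximation. Cascade amplitudes go back to Weisskopf and Wigner \cite{ww}, the order of emission is known to entangle a photon pair \cite{huang,simon}, and the damped Kerr oscillator is solvable \cite{milburn}. The multimode output of nonlinear emitters was examined in Refs.~\cite{perarnau,khan}, the latter computing mode occupations for a Kerr cavity numerically. To our knowledge, the outgoing state at finite repulsion has not been derived from the Schr\"odinger equation, and its fragmentation has not been determined for general $N$.

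Here we do both. We first prove an error bound for the full wavefunction, with no Markov or few-orbital assumption. We then compute the natural occupations for two bosons, for resolved momentum peaks, and for large $N$. The pictures of two and of $N$ fragments both turn out to be incomplete, and the growth of fragmentation with $N$ at fixed $\lambda$ eventually reverses.

The bosons move on $x>-a$, with a hard wall at $-a$. In dimensionless units,
\begin{equation}
H=\sum_{j=1}^N h(x_j)+\lambda_0W,\quad W=\sum_{j<l}\delta(x_j-x_l),\quad h=-\tfrac12\partial_x^2+V(x)+\frac{\delta(x)}{2\epsilon}.
\end{equation}
Here $N\ge2$, $\lambda_0\ge0$, and $V\ge0$ is any bounded potential vanishing for $x>0$. Let $\phi_0\ge0$ and $e_0$ be the one-particle ground state and energy of the closed well $(-a,0)$. We start from the $N$-boson ground state $\Psi(0)$ of that well. The width of the lowest one-particle resonance, the pair energy, and their ratio are
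\begin{equation}
\Gamma=\epsilon^2\sqrt{2e_0}\,\phi_0'(0^-)^2[1+O(\epsilon)],\qquad U=\lambda_0\int\phi_0^4\,dx,\qquad g=U/\Gamma.\label{scales}
\end{equation}

Our first result is the wavefunction. The energies $\omega_l$ released by a well holding $l$ bosons, defined precisely below, satisfy
\begin{equation}
\omega_1=e_0+O(\epsilon),\qquad \omega_{l+1}-\omega_l=U[1+O(\lambda_0+\epsilon)].\label{omega}
\end{equation}
Put $k_l=\sqrt{2\omega_l}$ and $z_n=\omega_1+\dots+\omega_n-in\Gamma/2$. If the $j$th emitted boson is at $y_j$, assign to it the emission time $t_j=t-y_j/k_{N+1-j}$. Define
\begin{align}
f_l(y,t)&=\sqrt{\Gamma/k_l}\;e^{i(k_ly-\omega_lt)-\Gamma(t-y/k_l)/2},\nonumber\\
\Psi_c(t)&=\sum_{m=0}^Ne^{-iz_{N-m}t}\,\mathcal S\Big[\mathbf 1_{0<t_1<\dots<t_m<t}\prod_{j=1}^mf_{N+1-j}(y_j,t)\;\phi_0^{\otimes(N-m)}\Big],\label{cascade}
\end{align}
where $\mathcal S$ sums over the $N!/(N-m)!$ assignments of $y_1,\dots,y_m$ to the particles. Earlier bosons are at least as fast as later ones, so the terms have disjoint supports, and $\|\Psi_c\|=1$ by the binomial theorem. \textit{For every well, $N$, and $T$ there is a constant $C$ such that, for all sufficiently small $\epsilon$ and $\lambda_0$,}
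\begin{equation}
\|e^{-iHt}\Psi(0)-\Psi_c(t)\|^2\le C(\lambda_0+\sqrt\epsilon),\qquad0\le t\le T/\Gamma.\label{main}
\end{equation}
No relation between $\lambda_0$ and $\epsilon$ is required, so the accumulated interaction phase $Ut$ may be arbitrarily large. We prove Eq.~(\ref{main}) in five steps, with all constants independent of $\epsilon$ and $\lambda_0$.

First, we construct reference states. Fix $b>0$ with $\pi^2/(2b^2)>2(Ne_0+2)$, and call the system with a second hard wall at $x=b$ the \textit{box}. It contains the barrier. Let $v(x,E)$ solve the one-particle equation in the well with $v(-a)=0$ and $v'(-a)=1$, and put $\kappa=\sqrt{2E}$. Resonances of $h$ and levels of the box obey, respectively,
\[
(1-i\epsilon\kappa)v(0)+\epsilon v'(0)=0,\qquad(1+\epsilon\kappa\cot\kappa b)v(0)+\epsilon v'(0)=0.
\]
Since $e_0$ is a simple zero of $v(0,E)$, each equation has a unique root near $e_0$, at distance $O(\epsilon)$. We call these roots $z=\omega_1-i\Gamma/2$ and $e_1$. At both, $v(0)=O(\epsilon)$, and therefore $d=z-e_1=O(\epsilon^2)$. Let $\phi$ be the normalized box state and $\phi_G$ the resonance function with the same slope at $-a$. They differ by $O(\epsilon^2)$ uniformly in the well. On bounded intervals outside it, they and their derivatives are $O(\epsilon)$. Also $\|\phi-\phi_0\|=O(\epsilon)$. The flux balance $\Gamma\int_{-a}^0|\phi_G|^2={\rm Re}\,\kappa\,|\phi_G(0)|^2$ gives Eq.~(\ref{scales}) and $\phi_G(0)=\sqrt{\Gamma/k_1}\,[1+O(\epsilon)]$.

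As $\epsilon\to0$ the box levels tend to those of its two closed compartments, so $e_1$ is the lowest and its gap stays open. Since $W$ is form-bounded by the kinetic energy, perturbation theory applies uniformly in $\epsilon$ to the $n$-boson ground state $\Phi_n$ of the box:
\[
E_n=ne_1+\lambda_0\binom n2\int\phi^4dx+O(\lambda_0^2),\qquad D=\Phi_n-\phi^{\otimes n},\qquad\|D\|\le C\lambda_0.
\]
We set $z_n=E_n+nd$. This defines the $\omega_l$ and yields Eq.~(\ref{omega}).

Second, we bound wavefunctions at the barrier. Write $[F](x_1)$ for the $L^2$ norm of $F$ in all variables except $x_1$. By the Feynman--Kac formula, repulsion only lowers the nonnegative kernel of $e^{-tH}$. Hence, in the box or in open space,
\begin{equation}
[(H+1)^{-1}F]\le(h+1)^{-1}[F],\qquad\big((h+1)^{-1}[F]\big)(0)\le C\epsilon\|F\|.\label{dom}
\end{equation}
For the second bound, test $(h+1)p=[F]$ against a fixed smooth function equal to one at the barrier, and use $\|p\|_{H^1}\le C\|F\|$.

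Third, we show that bosons spend little time just outside the well. Let $P$ project on the configurations with some coordinate in $(0,2b)$. Every solution $\Xi(t)$ of the open problem in the domain of $H$ satisfies
\begin{equation}
\int_0^{T/\Gamma}\|P\,\Xi(t)\|^2dt\le C\|(H+1)\Xi(0)\|^2.\label{local}
\end{equation}
We use the multiplier method of Morawetz and Lavine \cite{morawetz,lavine}. Temporarily replace the pair $\delta$ by a normalized Gaussian $\delta_\sigma$. Take $\mu(x)=x^2/[2(1+x)^2]$ for $x>0$ and $\mu=0$ otherwise, and let $A=\sum_j{\rm Im}\langle\Xi,\mu(x_j)\partial_j\Xi\rangle$. The momentum continuity equation, with $\mu(0)=\mu'(0)=0$ and $\mu''(0^+)=1$, gives
\begin{align*}
\dot A={}&\sum_j\Big\{\int_{x_j>0}\big(\mu'|\partial_j\Xi|^2-\tfrac14\mu'''|\Xi|^2\big)-\tfrac14\int_{x_j=0}|\Xi|^2\Big\}\\
&-\lambda_0\sum_{j<l}\int[\mu(x_j)-\mu(x_l)]\,\delta_\sigma'(x_j-x_l)|\Xi|^2.
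\end{align*}
The second line is nonnegative because $\mu$ is nondecreasing. For $\mu'=x/(1+x)^3$, an integration by parts shows that
\[
\int_0^\infty\!\big(\mu'|p'|^2-\tfrac14\mu'''|p|^2\big)dx=\int_0^\infty\!\Big(\mu'\Big|p'-\frac p{1+x}\Big|^2+\frac{|p|^2}{2(1+x)^4}\Big)dx.
\]
Relative to the conserved quantity $\|(H+1)\Xi\|^2$, $A$ is bounded, and the surface terms are $O(\epsilon^2)$ by Eq.~(\ref{dom}). Integrating up to $T/\Gamma=O(\epsilon^{-2})$ proves Eq.~(\ref{local}) uniformly in $\sigma$. The quadratic forms converge as $\sigma\to0$, hence so do the resolvents and propagators. The bound therefore passes to the limit at fixed $(H+1)\Xi(0)$.

Fourth, we turn $\Phi_n$ into a decaying state. This requires a sharper bound on $D$ beyond the barrier. In the box,
\begin{equation}
(H+1)D=(E_n+1)D+(E_n-ne_1)\phi^{\otimes n}-\lambda_0W\phi^{\otimes n}.\label{Deq}
\end{equation}
The kernel $Q_t$ of $e^{-th}$ is at most $(2\pi t)^{-1/2}$, and $\phi$ is bounded. Thus
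\[
\int Q_t(x,y)Q_t(x',y)\phi(y)^2dy\le Ct^{-1/2}\phi(x),
\]
and integration against $e^{-t}$ gives $[(H+1)^{-1}W\phi^{\otimes n}]\le C\phi$. By Eq.~(\ref{dom}), $[D]\le(E_n+1)p+C\lambda_0\phi$, where $p=(h+1)^{-1}[D]$ and $p(0)\le C\epsilon\lambda_0$. The equation for $p$ on $(0,b)$ implies
\[
\|p\|_{(0,b)}\le C\epsilon\lambda_0+(2b^2/\pi^2)\|[D]\|_{(0,b)}.
\]
Our choice of $b$ lets us absorb the last term, so $\|[D]\|_{(0,b)}\le C\epsilon\lambda_0$. Now test Eq.~(\ref{Deq}) with $\eta(x_1)^2D$, where $\eta$ is smooth and supported in $(0,b)$. This gives $\|\eta D\|_{H^1}^2\le C(\epsilon\lambda_0)^2+C\epsilon\lambda_0\|\eta D\|_{H^1}$, and hence
\begin{equation}
\|\eta D\|_{H^1}\le C\epsilon\lambda_0.\label{Dbound}
\end{equation}

Choose smooth cutoffs $\theta$ and $\zeta$ that fall from one to zero within $(b/3,2b/3)$ and $(b,2b)$, respectively. With the notation $f\circ X=\sum_jf(x_j)X(\text{other variables})$, set
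\[
X_n=\theta^{\otimes n}\Phi_n,\qquad w=\zeta\phi_G-\theta\phi,\qquad G_n=X_n+w\circ X_{n-1},\qquad G_0=X_0=1.
\]
The function $w$ is $O(\epsilon^2)$ in the well and $O(\epsilon)$ outside. Call a term \textit{near} if it lies in the range of $P$. Write $\simeq$ for equality up to near terms of $L^2$ norm $O(\epsilon\lambda_0+\epsilon^2)$ and other terms of $H^{-1}$ norm $O(\epsilon^2\lambda_0+\epsilon^3)$. With the commutators $s_0=[h,\theta]\phi$ and $s=[h,\zeta]\phi_G$, we have
\begin{align*}
(H-z_n)X_n&\simeq s_0\circ X_{n-1}-nd\,X_n,\\
(H-z_n)(w\circ X_{n-1})&\simeq((h-z)w)\circ X_{n-1}=(s-s_0+d\,\theta\phi)\circ X_{n-1}.
\end{align*}
The first line follows from Eq.~(\ref{Dbound}). The second omits three terms. One is $w\circ(H-E_{n-1})X_{n-1}$, which is near and $O(\epsilon^2)$. Another is $w\circ X_{n-1}$ multiplied by $z+E_{n-1}-z_n=O(\lambda_0+\epsilon^2)$. The last is the interaction between the two factors. By the trace inequality its $H^{-1}$ norm is at most $C\lambda_0\|w\,[X_{n-1}]\|=O(\lambda_0\epsilon^2)$. Since $d\,(\theta\phi)\circ X_{n-1}\simeq nd\,X_n$, the two lines add up to
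\begin{equation}
(H-z_n)G_n\simeq s\circ X_{n-1}.\label{source}
\end{equation}

Fifth, we attach outgoing waves that cancel the source $s$. Let $S$ rise smoothly from zero to one on $[1,2]$, and put $t_0=0$. Define $\widetilde\Psi$ by Eq.~(\ref{cascade}), with $\phi_0^{\otimes n}$ replaced by $G_n$ and, for $m\ge1$, the indicator replaced by
\[
[1-\zeta(y_m)]\prod_{j=1}^mS\big(\epsilon(t_j-t_{j-1})\big).
\]
This imposes a delay $1/\epsilon$ between emissions and removes a weight $O(\Gamma/\epsilon)=O(\epsilon)$. Thus $\|\widetilde\Psi-\Psi_c\|\le C(\lambda_0+\sqrt\epsilon)$. Besides the errors in Eq.~(\ref{source}), the residual $R=(H-i\partial_t)\widetilde\Psi$ has three parts, in which $n=N-m$.

(i) \textit{Sources.} The cutoff on $y_{m+1}$ in term $m+1$ produces
\[
-[h,\zeta]f_n=-e^{-i(z_n-z_{n-1})t}[s+O(\epsilon\lambda_0+\epsilon^2)],
\]
multiplied by $G_{n-1}=X_{n-1}+O(\epsilon)$. Where $t-t_m>3/\epsilon$, the last factor $S$ equals one. There this cancels the source of term $m$, up to a near term $O(\epsilon\lambda_0+\epsilon^2)$. Elsewhere both terms are near and of relative size $O(\epsilon)$. That exceptional set has weight $O(\epsilon)$ for $m\ge1$, and lasts a time $O(1/\epsilon)$ for $m=0$.

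(ii) \textit{Dispersion.} The envelope depends only on the $t_j$, so its first derivatives cancel in $R$. Its second derivatives have relative size $O(\epsilon^2)$ on a set of weight $O(\epsilon)$, and $O(\Gamma^2)$ elsewhere. Their norm is $O(\epsilon^{5/2})$.

(iii) \textit{Collisions.} Emitted bosons stay at least $k_1/\epsilon$ apart and never interact with each other. Only $y_m$ can meet a particle of $G_n$, and only in $(b,2b)$, where both amplitudes are $O(\epsilon)$. This contributes $O(\lambda_0\epsilon^2)$ in $H^{-1}$.

Altogether $R=R_1+R_2$, with $R_1$ near and
\[
\int_0^{T/\Gamma}\|R_1\|^2dt\le C(\lambda_0^2+\epsilon),\qquad\int_0^{T/\Gamma}\|R_2\|_{H^{-1}}dt\le C(\lambda_0+\sqrt\epsilon).
\]
Take $\Xi(t)=e^{-iHt}X_N$, for which $\|\Xi\|\le1$ and both $\|(H+1)\Xi\|$ and $\|\Xi\|_{H^1}$ are bounded. The overlap $\langle\Xi,\widetilde\Psi\rangle$ starts at $1+O(\epsilon)$ and has time derivative $i\langle\Xi,R\rangle$. By Eq.~(\ref{local}) and the Schwarz inequality it changes by $O(\lambda_0+\sqrt\epsilon)$. Hence $\|\Xi-\Psi_c\|^2\le C(\lambda_0+\sqrt\epsilon)$. Finally, $X_N$ and $\Psi(0)$ both lie within $O(\lambda_0+\epsilon)$ of $\phi_0^{\otimes N}$. This proves Eq.~(\ref{main}).

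What does this wavefunction imply for coherence? Let $\rho_1\ge\rho_2\ge\dots$ be the natural occupations, normalized to unit sum. Then $\rho_1$ is the condensate fraction and $K=1/\sum_i\rho_i^2$ is the effective number of fragments. For two states, $\sum_i|\rho_i-\rho_i'|\le2\|\Psi-\Psi'\|$, so $\Psi_c$ gives the exact occupations in the limit $\epsilon,\lambda_0\to0$. We take this limit at $t=T/\Gamma$ with $U/\Gamma\to g\in[0,\infty]$.

Since $k_l/k_1\to1$, we may use $k_1$ in all envelopes. Label an emitted boson by $\tau=\Gamma(t-y/k_1)\in(0,T)$ and remove the carrier $e^{i(k_1y-\omega_1t)}$. Represent the trapped orbital $e^{-i\omega_1t}\phi_0$ by $e^{-(\tau-T)/2}\mathbf 1_{\tau>T}$. This one-body isometry preserves the $\rho_i$. The remaining phase of $f_l$ is $-\nu_l\tau-(k_l-k_1)^2t/2$, with $\nu_l=k_1(k_l-k_1)/\Gamma$. For finite $g$ it tends to $-(l-1)g\tau$, while $n$ trapped bosons carry the phase $-gT\binom n2$. The state becomes
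\begin{equation}
\psi=\prod_je^{-\tau_j/2}\prod_{j<l}e^{-ig\min(\tau_j,\tau_l,T)}.\label{jastrow}
\end{equation}
This is the mechanism of fragmentation: each pair accumulates a phase until its first member leaves, and the departure times are uncertain. The modulus is a product, so the density lobes seen at a finite barrier in Ref.~\cite{lode10} carry no weight in the limit, while the fragmentation survives.

From now on we let $T\to\infty$ after the above limit, so that the well has emptied. Integrating out $N-1$ particles gives the one-body density matrix
\begin{equation}
\rho(\tau,\tau')=e^{-(\tau+\tau')/2}\beta^{N-1},\qquad\beta=\langle e^{-igY}\rangle,\qquad Y=\min(\tau,r)-\min(\tau',r),\label{rdm}
\end{equation}
where the average is over $r>0$ with weight $e^{-r}$. (At finite $T$, cap $\tau$ and $\tau'$ at $T$ in $Y$.) For $\Delta=\tau-\tau'\ge0$ and $u=e^{-\tau'}$,
\begin{align}
\beta&=1-\frac{igu}{1+ig}\big(1-e^{-(1+ig)\Delta}\big),\nonumber\\
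q\equiv1-|\beta|^2&=\frac{2g^2ue^{-\Delta}}{1+g^2}\Big[(1-u)(\cosh\Delta-\cos g\Delta)+\sinh\Delta-\frac{\sin g\Delta}g\Big],\label{q}\\
\frac1K&=2\int_0^1u\,du\int_0^\infty e^{-\Delta}(1-q)^{N-1}d\Delta.\label{K}
\end{align}
\textit{For every $g>0$ the matrix $\rho$ has infinite rank.} Indeed, suppose $\rho f=0$. Then $\int f(\tau_1)^*\psi\,d\tau_1$ vanishes identically. Setting $\tau_2=\dots=\tau_N=r$ gives $\int f^*e^{-\tau/2-ig(N-1)\min(\tau,r)}d\tau=0$ for all $r$. Differentiation gives $\int_r^\infty f^*e^{-\tau/2}d\tau=0$, so $f=0$.

For two bosons the integrals in Eq.~(\ref{K}) are elementary:
\begin{equation}
\frac1K=1-\frac{2g^2}{3(4+g^2)}\qquad(N=2).\label{two}
\end{equation}
Thus $K$ rises from one to three. Every state built from two orbitals has $K\le2$, a value exceeded once $g^2>12$.

We turn to $g\to\infty$ at any $N$, where the momentum peaks are resolved. Up to a weight $Ne^{-T}$ and a constant phase, $\Psi_c$ is the symmetrization of
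\[
\psi_{\rm ord}=\sqrt{N!}\,\mathbf 1_{\tau_1<\dots<\tau_N}\prod_je^{-\tau_j/2},
\]
with the $j$th variable modulated by $e^{-i\nu_{N+1-j}\tau_j}$. Approximate $\psi_{\rm ord}$ within $L^{\otimes N}$ for a finite-dimensional space $L$. As $|\nu_l-\nu_{l'}|\to\infty$ for $l\ne l'$, the $N$ modulated copies of $L$ become orthogonal by the Riemann--Lebesgue lemma. Hence $\rho$ becomes the direct sum of the one-variable density matrices of $\psi_{\rm ord}$, each with weight $1/N$. In the variable $u=e^{-\tau}\in(0,1)$, the boson that leaves $n$ others behind has
\begin{equation}
\sigma_n(u,u')=N\binom{N-1}n\min(u,u')^n[1-\max(u,u')]^{N-1-n}.
\end{equation}
With $c_n=\binom{2n}n$, a beta integral gives ${\rm Tr}\,\sigma_n^2=2c_nc_{N-1-n}/c_N$. For $N=2$ this is $2/3$, the known purity in a two-photon cascade with rates in the ratio $2:1$ \cite{simon}. The identity $\sum_nc_nc_{N-1-n}=4^{N-1}$ then yields the first of the two exact results
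\begin{equation}
K=\frac{2N^2}{4^N}\binom{2N}N\sim\frac{2N^{3/2}}{\sqrt\pi},\qquad\rho_1=\rho_2=\frac{4(N-1)}{N^2j_{-1/N,1}^2},\label{resolved}
\end{equation}
where $j_{\nu,i}$ is the $i$th positive zero of the Bessel function $J_\nu$.

To obtain the second, let $\sigma_{N-1}f=N\varrho f$ and $F(u)=\int_u^1f$. Then
\[
\varrho F''=-(N-1)u^{N-2}F,\qquad F'(0)=F(1)=0.
\]
The solutions are $F=\sqrt u\,J_{-1/N}(j_{-1/N,i}u^{N/2})$, with $\varrho=4(N-1)/(Nj_{-1/N,i})^2$. The reflection $u\to1-u$ shows that $\sigma_0$ has the same spectrum. The trial function $u^{(N-1)/2}$ bounds the top eigenvalue of $\sigma_{N-1}$ below by $2N/(3N-1)>2/3$. For $1\le n\le N-2$, the log-convexity of $c_n$ gives
\[
{\rm Tr}\,\sigma_n^2\le\frac{N(N-1)}{(2N-1)(2N-3)}\le\frac25<\Big(\frac23\Big)^2.
\]
The largest occupations therefore belong to the first and last bosons, which proves Eq.~(\ref{resolved}). For two bosons the complete spectrum is $4/[\pi^2(2i-1)^2]$, $i=1,2,\dots$, with each value appearing twice. A fraction $1-8/\pi^2\approx19\%$ thus lies outside the two leading orbitals. For large $N$ the most occupied orbital holds only $4/j_{0,1}^2\approx0.69$ particles.

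It remains to treat all $N$ and $g$ together. Write $\asymp$ for two-sided bounds with absolute constants. \textit{For all $N\ge2$ and $g\in[0,\infty]$,}
\begin{equation}
K\asymp\Lambda,\qquad\rho_1\asymp\Lambda^{-2/3},\qquad\Lambda=1+\sqrt N\min(g,N).\label{uniform}
\end{equation}
\textit{Moreover, whenever $\Lambda\to\infty$,}
\begin{equation}
\frac1K=[1+o(1)]\,\frac{\sqrt\pi}{g\sqrt N}\int_0^1\sqrt{\frac u{1-u}}\,\coth\frac{2\pi Nu}g\,du.\label{cross}
\end{equation}
The case $g=\infty$ is Eq.~(\ref{resolved}), so let $g$ be finite. Below, $c$ and $C$ are positive absolute constants. The last two terms in Eq.~(\ref{q}) give
\begin{equation}
q\ge cu\min(g^2\Delta^3,\Delta)\quad(\Delta\le1),\qquad q\ge cu\min(g^2,1)\quad(\Delta\ge1).\label{qlow}
\end{equation}

For the upper bound on $\rho_1$ we use the Schur test, $\rho_1\le\sup_\tau\int e^{-\tau'}e^{-Nq/4}d\tau'$, where now $\Delta=|\tau-\tau'|$ and $u=e^{-\min(\tau,\tau')}$. For $\Delta\le1$ we have $u\asymp e^{-\tau'}\asymp e^{-\tau}$, and this range contributes at most $C[(Ng^2)^{-1/3}+N^{-1}]$. In the remaining range $u\ge e^{-\tau'}$, and the contribution is at most $C/[N\min(g^2,1)]$. Together with $\rho_1\le1$, this gives $\rho_1\le C\Lambda^{-2/3}$.

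For the lower bound take the trial orbital $e^{-\tau/2-ig(N-1)\gamma(\tau)}\mathbf 1_{\tau<\ell}$. By Eq.~(\ref{rdm}), its occupation is $1-e^{-\ell}$ times an average of
\[
\cos\Big(g\sum_{l=1}^{N-1}[Y_l-\gamma(\tau)+\gamma(\tau')]\Big),
\]
where the $Y_l$ are independent copies of $Y$. Each equals $\tau-\tau'$ except with probability at most $\ell$, and never deviates from it by more than $\ell$. For $\gamma=\langle\min(\tau,r)\rangle$ the summands are centered with variance at most $\ell^3$, so the average is at least $1-(N-1)g^2\ell^3/2$. For $\gamma=\tau$ it is at least $1-2(N-1)\ell$. Choosing $\ell$ to make these bounds $1/2$ gives $\rho_1\ge c\min\{1,(Ng^2)^{-1/3}\}$ and $\rho_1\ge c/N$. Hence $\rho_1\ge c\Lambda^{-2/3}$.

To prove Eq.~(\ref{cross}), note that $\Lambda\to\infty$ means $N\to\infty$ and $g\sqrt N\to\infty$. The right-hand side is $\asymp1/\Lambda$, because $\coth x\asymp1+1/x$. By Eq.~(\ref{qlow}), the range $\Delta\ge1$ contributes at most $C[N\min(g^2,1)]^{-2}=o(1/\Lambda)$ to Eq.~(\ref{K}). For $\Delta\le1$ write $g\Delta=2\pi m+\xi/\sqrt N$, with integer $m\ge0$, $|\xi|\le\pi\sqrt N$, and $\xi\ge0$ if $m=0$. Equations~(\ref{q}) and (\ref{qlow}) give
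\[
Nq\ge cu[(1-u)\xi^2+mN/g],\qquad Nq=u(1-u)\xi^2+4\pi umN/g+o(1),
\]
the latter for bounded $\xi$ and $mN/g$. By passing to subsequences we may assume that $g/N$ converges in $[0,\infty]$. If the limit is zero, the inequality bounds the terms $m\ge1$ by $CN^{-3/2}=o(1/\Lambda)$, and dominated convergence applies to $m=0$. If it is finite and positive, dominated convergence applies to the whole sum. If it is infinite, the sum is a Riemann sum in $\alpha=mN/g$, dominated by the integrable function $ue^{-cu(1-u)\xi^2-cu\alpha}$. In each case the Gaussian integrals give
\[
\frac1K=\frac{1+o(1)}{g\sqrt N}\int_0^1u\sqrt{\frac\pi{u(1-u)}}\Big(1+2\sum_{m\ge1}e^{-4\pi umN/g}\Big)du,
\]
which is Eq.~(\ref{cross}). This proves $K\asymp\Lambda$ for large $\Lambda$. For bounded $\Lambda$ it follows from $1\le K\le\rho_1^{-2}$.

We also obtain a sharp criterion: \textit{$\rho_1\to1$ if and only if $g\sqrt N\to0$.} Indeed, $1/K\le\rho_1\le K^{-1/2}$. Bernoulli's inequality and Eq.~(\ref{two}) give $1-1/K\le(N-1)g^2/6$. Conversely, if $Ng^2$ stays away from zero, Eq.~(\ref{qlow}) on $\Delta\ge1$ keeps $1/K$ away from one. No single-orbital theory, Gross--Pitaevskii theory included, can then be accurate.

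Finally we fix $\lambda$, as in Refs.~\cite{lode10,lode12}, so that $B=(N-1)g=\lambda\int\phi_0^4dx/\Gamma$ is constant. For $B\gg1$, Eq.~(\ref{cross}) and the criterion give
\begin{equation}
K\sim\begin{cases}2N^{3/2}/\sqrt\pi,&1\ll N\ll\sqrt B,\\ 2B/(\pi^{3/2}\sqrt N),&\sqrt B\ll N\ll B^2,\\ 1,&N\gg B^2.\end{cases}
\end{equation}
The rising branch is consistent with the trend from two to four bosons reported in Ref.~\cite{lode10}: for resolved peaks, Eq.~(\ref{resolved}) gives $K=3$ and $K=35/4$. The trend reverses at $N\asymp\sqrt B$, where $K\asymp B^{3/4}$ and $\rho_1\asymp B^{-1/2}$. Full coherence returns only for $N\gg B^2$.

In summary, we have derived the outgoing state of $N$ bosons from the Schr\"odinger equation and determined its fragmentation for every ratio of interaction energy to decay rate. The results concern weak repulsion, a high point barrier, and times of the order of the lifetime. The constant in Eq.~(\ref{main}) depends on $N$, so the large-$N$ laws refer to the high-barrier limit taken first. In this regime the number of momentum peaks does not count the fragments, because each peak is itself a mixed state. This also limits simulations: by the Schwarz inequality, any $M$ orbitals hold at most a fraction $\sqrt{M/K}$ of the bosons. Following the complete decay with resolved peaks therefore requires at least of order $N^{3/2}$ orbitals.

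\end{document}
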